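\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\def\PP{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\Bk}{Bk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{A short proof of the Coolidge--Nagata conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koras and Palka proved that a complex rational cuspidal plane curve can always be transformed into a line by a Cremona transformation. We give a short proof of their theorem. Its main step is an application of Langer's orbifold Bogomolov--Miyaoka--Yau inequality in which the coefficients of the last exceptional curves over the cusps are lowered. This replaces the minimal model program for half of the boundary, the elliptic fibrations and nearly all of the case analysis in the original proof.
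\end{abstract}

\maketitle

\section{Main result}

The ground field is $\C$. An irreducible plane curve is \emph{cuspidal} if it has only one branch at each of its points. Two irreducible plane curves are \emph{Cremona equivalent} if a birational self-map of $\PP^2$ carries one of them birationally onto the other. We give a new proof of the following theorem of Koras and Palka \cite{KP}.

\begin{theorem}[The Coolidge--Nagata conjecture]\label{thm:CN}
A rational cuspidal curve $\bar E\subset\PP^2$ is Cremona equivalent to a line.
\end{theorem}

The question grew out of the work of Coolidge \cite{Coo} and Nagata \cite{Nag}, and the statement was conjectured in print by Matsuoka and Sakai \cite{MS}. The only earlier proof known to us occupies the three papers \cite{Pa2,Pa1,KP}. It runs the log minimal model program for half of the total transform of $\bar E$ and then eliminates a long list of configurations. No result of those papers is used here. Besides standard facts on surfaces and plane branches we need four older theorems, on all of which the original proof depends too. They are stated in Subsection \ref{ssec:inputs}.

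Here is an outline. Let $\bar E$ be a counterexample, let $(X,D)$ be its minimal log resolution, let $E\subset D$ be its proper transform and put $K=K_X$. By the criterion of Mohan Kumar and Murthy, $2K+E$ is effective. So the Bogomolov--Miyaoka--Yau (BMY) inequality applies to every boundary between $E$ and $D$, and in Langer's form it needs no minimality assumption. The last exceptional curve over a cusp meets the rest of $D$ three times, so removing it from the boundary lowers the Euler number of the complement. In Section \ref{sec:BMY} this gives $K\cdot(K+D)\leq3$, with equality only for unicuspidal curves. In Section \ref{sec:L} the same inequality shows that on the minimal resolution of $\bar E$ every $(-1)$-curve meets the proper transform of $\bar E$. It follows that $K\cdot(K+E)\geq1$, hence $K\cdot(D-E)\leq2$. This leaves five types of cusps, and Section \ref{sec:end} excludes each in a few lines.

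Several ideas are borrowed from \cite{Pa1,KP}: the invariants $\omega,\zeta,\sigma$ below (there $p_2,\zeta,\tau^*$), intersecting $2K+E$ with a nef log canonical divisor, contracting $(-1)$-curves which meet $E$ at most once, and adding a $(-1)$-curve to the boundary. The last exceptional curve is removed once in \cite[\S4]{KP}, after a verification of almost minimality, to exclude a particular curve of degree $11$. The new point is to do this at the outset, for all cusps and with fractional coefficients. Applications of the BMY inequality to rational cuspidal curves go back at least to \cite{MS}; see also \cite{Ore}. Lemma \ref{lem:double} is the classical double cover argument (cf.\ \cite{Zar,Yos}), and Lemma \ref{lem:nef} is a variant of \cite[6.20]{Fuj}.

\section{Preliminaries}

\subsection{Chains and barks}
Let $D$ be a connected simple normal crossing (snc) divisor with rational components on a smooth projective surface with canonical class $K$. A component is a \emph{tip} if it meets the rest of $D$ once, and it is \emph{branching} if it does so at least three times. Our divisors always have a branching component. By a \emph{chain of $D$} we mean a linear chain $T=C_1+\dots+C_r$ of non-branching components with all $C_i^2\leq-2$. A \emph{twig} is a chain containing a tip, ordered so that the tip is $C_1$.

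Put $\disc T=\det(-C_i\cdot C_j)$ and $\ind T=\disc(T-C_1)/\disc T$, with $\disc0=1$ and $\ind0=0$. If $T$ meets a component $U\not\subset T$ once, then $\ind_UT$ denotes $\ind T$ for the order which starts next to $U$. The \emph{bark} $\Bk T$ of a twig is the $\Q$-divisor supported on $T$ with $\Bk T\cdot C_1=-1$ and $\Bk T\cdot C_i=0$ for $i>1$. Its coefficients decrease from $\ind T<1$ to $1/\disc T$, and $(\Bk T)^2=-\ind T$. An initial segment $T'$ of $T$ has $\Bk T'\leq\Bk T$; in particular $\ind T\geq-1/C_1^2$. If $T$ is a twig then $K+D-\Bk T$ is orthogonal to all $C_i$. For any other chain $K+D$ itself is orthogonal to all $C_i$.

A chain $T$ contracts to a cyclic quotient singularity of order $\disc T$ on a projective surface. The branches of the image of $D$ at this point come from coordinate axes of $\C^2$. See \cite[Chapter 2]{Miy} for these facts.

\subsection{Resolution of a cusp}\label{ssec:cusps}
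A cusp has Newton pairs $(p_1,q_1),\dots,(p_h,q_h)$ of coprime integers, where $p_i\geq2$, $q_i\geq1$ and $q_1>p_1$. Its multiplicity is $p_1\cdots p_h$. We call $(p_1,\dots,p_h)$ its \emph{type}. The minimal log resolution consists of $h$ blocks of blowups, the $i$-th of which is the toric resolution of a weighted blowup with weights $p_i,q_i$. A center is \emph{satellite} if it lies on two exceptional curves, and \emph{free} otherwise. We recall the standard description of the blocks (see \cite{Wall,Ore}).

Let $\Eu(p,q)$ be the sequence obtained by repeatedly recording the smaller of two numbers and subtracting it from the other, starting from $p,q$ and stopping at zero. Its sum is $p+q-1$. Writing $(n)_a$ for $n$ repeated $a$ times, we have
\begin{gather*}
\Eu(2,2a+1)=((2)_a,1,1),\\
\Eu(3,3a+1)=((3)_a,1,1,1),\qquad \Eu(3,3a+2)=((3)_a,2,1,1).
\end{gather*}

\begin{enumerate}[(R1)]
\item The multiplicities of the curve at the centers of the $i$-th block are $p_{i+1}\cdots p_h$ times the terms of $\Eu(p_i,q_i)$. The first $\lceil q_i/p_i\rceil$ centers are free and the others are satellite. There is one satellite center if $p_i=2$, two if $p_i=3$ and at least three otherwise.

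\item The exceptional curves of the $i$-th block form a linear chain $R_i+B_i+T_i$. Here $B_i$ is branching in the total transform, $\disc R_i=q_i$ and $\disc T_i=p_i$. For $i\geq2$ the chain $R_i$ joins $B_{i-1}$ to $B_i$; it is empty if $q_i=1$. The proper transform of the curve meets only the $(-1)$-curve $U=B_h$. The maximal twigs over the cusp are $R_1,T_1,\dots,T_h$, and
\[
\ind R_1=1-\frac{p_1}{q_1},\quad
\ind T_i=\Big\lceil\frac{q_i}{p_i}\Big\rceil-\frac{q_i}{p_i},\quad
\ind_UR_h+\ind_UT_h=1-\frac1{p_hq_h}.
\]

\item The tips of $R_1$ and $T_1$ arise from the first and the last free center of the first block. Germs crossing them transversally at smooth points of the total transform project to two smooth, mutually transversal branches. These have intersection numbers $p_1p_2\cdots p_h$ and $q_1p_2\cdots p_h$ with the cusp.

\item Let $\tau$ be the last multiplicity greater than $1$ and let $C$ be the corresponding exceptional curve. Then $C$ meets $U$ and $C^2=-\tau-1$. The centers of multiplicity $1$ produce $U$ and an adjacent chain $\Lambda$ of $\tau-1$ curves of self-intersection $-2$. If $q_h=1$ then $\tau=p_h$ and $\Lambda=T_h$. Otherwise $C$ belongs to the last block and is not branching.
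\end{enumerate}

\subsection{Results used}\label{ssec:inputs}
Let $\bar E\subset\PP^2$ be a singular rational cuspidal curve of degree $d$, with $c$ cusps and maximal multiplicity $m$. The surface $S=\PP^2\setminus\bar E$ is affine and $\Q$-acyclic, with Euler number $e(S)=1$ and $H_1(S,\Z)=\Z/d$. We factor the minimal log resolution as
\[
\pi\colon X\xrightarrow{\ \psi\ }X_0\longrightarrow\PP^2,
\]
where $X_0$ is obtained by blowing up the centers of multiplicity at least $2$. Let $E$ be the proper transform of $\bar E$ on $X$, let $Q$ be the reduced exceptional divisor of $\pi$, and put $D=E+Q$ and $K=K_X$. The push-forwards to $X_0$ are $E_0,Q_0,D_0,K_0$. The curve $E_0$ is smooth.

\begin{theorem}\label{thm:inputs}
In this notation the following hold.
\begin{enumerate}[(i)]
\item \textup{(Mohan Kumar--Murthy \cite[2.4, 2.6]{KM})} If $|2K_0+E_0|=\emptyset$ then $\bar E$ is Cremona equivalent to a line.
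\item \textup{(Matsuoka--Sakai \cite{MS})} $d<3m$.
\item \textup{(Miyanishi--Tsunoda \cite{MT})} If $K+D$ is big then $S$ contains no curve isomorphic to $\C^1$.
\end{enumerate}
\end{theorem}

The fourth result is a special case of \cite[Theorem 0.1]{Lan}; for the local weights see (0.2.2), 3.3 and 3.4 there. Note that $K_Y+\Delta$ is not required to be nef.

\begin{theorem}[Langer]\label{thm:Langer}
Let $\Delta$ be a $\Q$-divisor on a normal projective surface $Y$ such that a positive multiple of $K_Y+\Delta$ is effective. Assume that at each point the pair is analytically a quotient of $(\C^2,\,b\{x=0\}+b'\{y=0\})$, where $0\leq b\leq1$ and $b'\in\{0,1\}$, by a cyclic group of order $n\geq 1$ acting diagonally and freely off the origin. Give such a point the weight $(1-b)(1-b')/n$, and let $Y_w$ be the set of points of weight $w$. Then
\[
(K_Y+\Delta)^2\leq3\sum_w w\,e(Y_w).
\]
\end{theorem}

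\subsection{First properties of a counterexample}
Theorem \ref{thm:CN} is clear for lines and conics. For the rest of the paper we assume that $\bar E$ is as above and is not Cremona equivalent to a line. By \ref{thm:inputs}(i) we can choose a member of $|2K_0+E_0|$. Its pull-back to $X$ is denoted by $W$.

\begin{notation}
Put
\[
\gamma=-E^2,\qquad \omega=K\cdot(K+D),\qquad \zeta=K\cdot(K+E),\qquad k=K\cdot Q.
\]
Let $m_i$ run through the multiplicities of all centers of $\pi$, and let $\cE_i$ be the total transforms of the corresponding exceptional curves. Let $c+\sigma$ be the number of satellite centers of multiplicity $1$.
\end{notation}

Thus $\omega=\zeta+k$. As $D$ is a rational tree, $(K+D)^2=\omega-2$. By (R1) we have $\sigma\geq0$, with equality exactly when every cusp has $p_h=2$. In that case all $m_i>1$ are even.

The divisor $Q$ is the sum of the $\cE_i$ over the $c$ centers lying in $\PP^2$ minus the sum of the $\cE_i$ over the satellite centers. Hence there are $k+c$ satellite centers. Computing $K\cdot E$ and $\zeta$, and using the genus formula $\binom{d-1}2=\sum\binom{m_i}2$, we get
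\begin{gather}
3d=\sum m_i+2-\gamma,\qquad \zeta=9-3d+\sum(m_i-1),\label{eq:lin}\\
\binom{d-4}2=\zeta+\sum\binom{m_i-1}2.\label{eq:quad}
\end{gather}

\begin{lemma}\label{lem:W}\leavevmode
\begin{enumerate}[(i)]
\item $E$ is not a component of $W$, and $W\cdot G\geq0$ for every component $G$ of $D$.
\item $d\geq6$, $m\geq3$, $k\geq1$ and $\gamma\geq6$.
\item $S$ contains no curve isomorphic to $\C^1$.
\item $W\cdot(K+D)=2\omega-2-\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $|2K_0|=\emptyset$, the curve $E$ is not a component of $W$. Hence
\begin{equation}\label{eq:WE}
0\leq W\cdot E=-4-E_0^2=d(d-6)-\sum_{m_i\geq2}m_i(m_i-2).
\end{equation}
A component of $Q_0$ either meets $K_0$ non-negatively or is a $(-1)$-curve having intersection at least $2$ with $E_0$. In both cases it meets $2K_0+E_0$ non-negatively.

(ii) The effective divisor $\pi_*W$ has degree $d-6$. So $m\geq3$ by \ref{thm:inputs}(ii), and then $k\geq1$ by (R1). Finally, $E^2\leq E_0^2-2\leq-6$.

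(iii) The divisor $2(K+D)$ is the sum of the effective class $2K+E$ and of $E+2Q$. The latter has the same support as $\pi^*\bar E$, so it is big. Now apply \ref{thm:inputs}(iii).

(iv) We have $2K+E\sim W+\sum_{m_i=1}\cE_i$ and $(2K+E)\cdot(K+D)=2\omega+c-2$. If $m_i=1$ then $\cE_i\cdot(K+D)=\cE_i\cdot Q$, which is $1$ for a satellite center and $0$ for a free one.
\end{proof}

\begin{lemma}\label{lem:model}
Starting from $X_0$, contract $(-1)$-curves having intersection $0$ or $1$ with the image of $E_0$, in any order and for as long as possible. Let $\varphi\colon X_0\to Y$ be the resulting morphism. Then $E_Y=\varphi(E_0)$ is a smooth curve with $E_Y^2\leq-4$, the divisor $2K_Y+E_Y$ is nef, and
\[
2K_0+E_0=\varphi^*(2K_Y+E_Y)+Z
\]
with $Z$ effective and $\varphi$-exceptional.
\end{lemma}

\begin{proof}
Each step keeps the image of $E_0$ smooth and contributes the total transform of its exceptional curve to $Z$, with coefficient $2$ or $1$. The class $2K_Y+E_Y$ is effective, so $E_Y^2\leq-4$ as in \eqref{eq:WE}. A curve $G$ with $(2K_Y+E_Y)\cdot G<0$ would differ from $E_Y$ and would have $G^2<0$ and $K_Y\cdot G<0$. It would then be a $(-1)$-curve with $G\cdot E_Y\leq1$.
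\end{proof}

\begin{lemma}\label{lem:double}
If $\sigma=0$ then $d$ is odd and $W\cdot E\geq3$.
\end{lemma}

\begin{proof}
For odd $d$, formula \eqref{eq:WE} gives $W\cdot E\equiv3\pmod4$. Suppose $d$ is even. Then $E_0\sim2F$ for some divisor $F$, so there is a smooth connected double cover $\widetilde X\to X_0$ branched along $E_0$. Since $h^0(-F)=0$, the Riemann--Roch theorem gives
\[
p_g(\widetilde X)\geq h^0(K_0+F)\geq1+\tfrac18W\cdot E\geq1.
\]
Let $\widetilde S\subset\widetilde X$ be the preimage of $S$. The kernel of $H^2(\widetilde X,\C)\to H^2(\widetilde S,\C)$ is spanned by classes of curves, so $b_2(\widetilde S)\geq2p_g(\widetilde X)\geq2$. As $\widetilde S$ is affine and $e(\widetilde S)=2$, we get $b_1(\widetilde S)>0$.

Since $b_1(S)=0$, this means that $H^1(\pi_1(S),\Q_-)\neq0$, where $\Q_-$ is the sign representation defined by the cover. A non-zero class gives an action of $\pi_1(S)$ on $\Q$ by maps $x\mapsto\pm x+b$ with no common fixed point. The image is finitely generated and contains a reflection, so it is an infinite dihedral group. Its abelianization $(\Z/2)^2$ is not a quotient of $H_1(S,\Z)=\Z/d$, a contradiction.
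\end{proof}

\section{The BMY inequality with lowered coefficients}\label{sec:BMY}

The aim of this section is the following bound.

\begin{proposition}\label{prop:omega}
We have $\omega\leq3$. If $\omega=3$ then $\bar E$ has only one cusp, and it has $h\geq2$.
\end{proposition}

Let $U_1,\dots,U_c$ be the last exceptional curves over the cusps.

\begin{lemma}\label{lem:BMY}
Let $D'$ be either $D$ or an snc divisor $D+L$, where $L$ is a smooth rational curve with $L\cdot D=2$ which is disjoint from all $U_j$. Let $\cT$ be a set of pairwise disjoint chains of $D'$, each meeting $\sum U_j$ at most once. Put
\[
\delta_j=1-\sum_{\substack{\text{twigs }T\in\cT\\ T\cdot U_j=1}}\frac1{\disc T},
\qquad
\lambda_j=1-\sum_{\substack{T\in\cT\\ T\cdot U_j=1}}\ind_{U_j}T.
\]
Then for all rational $t_1,\dots,t_c\in[0,1]$ we have
\[
(K+D')^2+\sum_{\text{twigs }T\in\cT}\ind T+\sum_j(t_j\delta_j-t_j^2\lambda_j)\leq3.
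\]
\end{lemma}

\begin{proof}
Let $f\colon X\to Y$ contract the chains in $\cT$, and put $\Delta=f_*(D'-\sum t_jU_j)$. A multiple of $K_Y+\Delta$ is effective, because $D'-\sum t_jU_j\geq E$ and $2K+E$ is effective. The pull-back of $K_Y+f_*D'$ is $K+D'$ minus the barks of the twigs in $\cT$. Hence $(K_Y+f_*D')\cdot f_*U_j=\delta_j$. The curves $f_*U_j$ are disjoint and $(f_*U_j)^2=-\lambda_j$. Therefore
\[
(K_Y+\Delta)^2=(K+D')^2+\sum_{\text{twigs }T\in\cT}\ind T-\sum_j(2t_j\delta_j+t_j^2\lambda_j).
\]

We now compute the weighted Euler number. The set $X\setminus D'$ has weight $1$ and Euler number $1$. All points on components of $\Delta$ with coefficient $1$ have weight $0$. The curve $U_j$ meets the rest of $D'$ in three points, and their complement in $U_j$ has weight $t_j$ and Euler number $-1$. The image of one of these three points has weight $t_j/\disc T$ if the point lies on a twig $T\in\cT$, and weight $0$ otherwise. The total is $1-\sum t_j\delta_j$, and the lemma follows from Theorem \ref{thm:Langer}.
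\end{proof}

To a cusp we attach the number
\[
g=\ind R_1+\sum_{i=1}^h\ind T_i+\max_{t\in\{0,\frac12,1\}}\Big(t\delta-\frac{t^2}{p_hq_h}\Big),
\]
where $\delta=1-\frac1{p_1}-\frac1{q_1}$ if $h=1$ and $\delta=1-\frac1{p_h}$ if $h\geq2$. Apply Lemma \ref{lem:BMY} to $D'=D$, taking for $\cT$ the chains $R_1,T_1,\dots,T_h$ and $R_h$ of all cusps. By (R2) we obtain
\begin{equation}\label{eq:main}
\omega+\sum_{\text{cusps}}g\leq5.
\end{equation}
For a cusp with a single pair $(p,q)$, the choice $t=1$ gives
\begin{equation}\label{eq:onepair}
g\geq2+\Big(\ind T_1-\frac1p\Big)-\frac{p^2+p+1}{pq}\geq2-\frac{p^2+p+1}{pq}.
\end{equation}

\begin{lemma}\label{lem:g}
The ordinary cusp has $g=\frac78$. Every other cusp has $g>\frac98$.
\end{lemma}

\begin{proof}
For the pair $(2,3)$ the maximum is attained at $t=\frac12$, and $g=\frac13+\frac12+\frac1{24}=\frac78$.

Consider any other cusp with a single pair $(p,q)$. By \eqref{eq:onepair} we have $g\geq\frac{13}{10}$ if $p=2$, and $g\geq\frac{17}{15}$ if $p\geq3$ and $q\geq2p-1$. If $p\geq3$ and $p+1\leq q\leq2p-1$, then $\ind T_1=2-\frac qp$, so the middle term of \eqref{eq:onepair} is a concave function of $q$. Its value is at least $\frac{17}{15}$ at $q=2p-1$ and equals $2-\frac2p-\frac1{p(p+1)}\geq\frac54$ at $q=p+1$. All these bounds exceed $\frac98$.

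Let $h\geq2$. With $x=q_1/p_1>1$ we have $\ind R_1+\ind T_1=1-\frac1x+\lceil x\rceil-x>\frac12$. Moreover, $\ind T_h+t\delta-\frac{t^2}{p_hq_h}$ is at least $\frac58$ for $p_h=2$ and $t=\frac12$, and at least $1-\frac1{p_hq_h}\geq\frac23$ for $p_h\geq3$ and $t=1$. So $g>\frac12+\frac58$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:omega}]
Since $m\geq3$, some cusp is not ordinary. By Lemma \ref{lem:g} the sum in \eqref{eq:main} exceeds $1$, and it exceeds $2$ if $c\geq2$. It remains to exclude the case where $\omega=3$ and there is one cusp with a single pair $(p,q)$, $p\geq3$.

In this case $\pi$ consists of $\lceil q/p\rceil+k+1$ blowups, so
\[
3=K^2+K\cdot E+k=6+\gamma-\lceil q/p\rceil.
\]
Hence $q\geq(\gamma+2)p+1$. By \ref{thm:inputs}(ii) and \eqref{eq:lin},
\[
9p-3\geq3d=p+q+1-\gamma\geq9p-4+(\gamma-6)(p-1).
\]
As $\gamma\geq6$, we get $\gamma=6$, $d=3p-1$ and $q=8p+2$. The genus formula $(d-1)(d-2)=(p-1)(q-1)$ now gives $(p,q)=(7,58)$. But then $g\geq2+\frac47-\frac{57}{406}>2$ by \eqref{eq:onepair}, contrary to \eqref{eq:main}.
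\end{proof}

\section{Curves disjoint from $E_0$}\label{sec:L}

This section is devoted to the following statement.

\begin{proposition}\label{prop:L}
Every $(-1)$-curve on $X_0$ meets $E_0$.
\end{proposition}

Let $N$ be the sum of the barks of the maximal twigs of $D$ contained in $Q$. Given a smooth rational curve $L\not\subset D$ on $X$, replace each of these twigs by its longest (possibly empty) initial segment disjoint from $L$. Let $N_L\leq N$ be the sum of the barks of these segments. Put
\[
P=K+D-N,\qquad P_L=K+D+L-N_L.
\]
By \ref{lem:W}(iii) the curve $L$ meets $D$ in at least two distinct points, so $P_L\cdot L=L\cdot D-2\geq0$.

\begin{lemma}\label{lem:nef}
$P_L\cdot G\geq0$ for every irreducible curve $G\neq E$.
\end{lemma}

\begin{proof}
First let $G$ be a component of $N$. If $G$ meets $L$, the inequality holds because $(K+D-N_L)\cdot G\geq-1$. If not, then either $G$ is a component of $N_L$, or it is not a tip and is disjoint from $N_L$. In both cases $P_L\cdot G=0$.

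Thus $P_L$ is non-negative on all components of the effective divisor $P_L-P=L+N-N_L$. It is therefore enough to show that $P\cdot G\geq0$ for $G\neq E$. For $G\subset Q$ this number is $0$, $1-\frac1{p_i}$ or $1-\frac1{p_1}-\frac1{q_1}$.

Suppose $G\not\subset D$ and $P\cdot G<0$. Then $K\cdot G<0$. A multiple of $P=(K+E)+(Q-N)$ is effective, so also $G^2<0$. Hence $G$ is a $(-1)$-curve, and the above applies with $G$ in place of $L$. On each component of the effective divisor $A=P_G-P$ the divisor $P_G$ is non-negative and $P$ is non-positive. So $A$ is nef, which contradicts $P\cdot A=P\cdot G<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L}]
Suppose a $(-1)$-curve $L\subset X_0$ is disjoint from $E_0$. We identify it with its preimage on $X$, which is disjoint from $E$ and from all curves contracted by $\psi$. As $W\cdot L=-2$, we have $W\geq2L$. Lemmas \ref{lem:W} and \ref{lem:nef} give
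\begin{equation}\label{eq:budget}
\begin{gathered}
W\cdot P_L+W\cdot N_L=2\omega-4-\sigma,\\
W\cdot P_L\geq2(L\cdot D-2)\geq0,\qquad W\cdot N_L\geq0.
\end{gathered}
\end{equation}
In particular $W\cdot P_L\leq2$, by Proposition \ref{prop:omega}. Let $\iota\in[0,1)$ be the largest coefficient of $\psi_*N_L$.

\begin{claim}\label{cl:1}
If $\sigma=0$ then $W\cdot P_L\geq2(L\cdot D-2)+3(1-\iota)$.
\end{claim}

\begin{proof}
Apply Lemma \ref{lem:model}, contracting $L$ first. Then $W\sim M+\psi^*Z$, where $M$ is the pull-back of the nef divisor $2K_Y+E_Y$ and $Z\geq2L$. By Lemma \ref{lem:nef}, $P_L\cdot\psi^*G\geq0$ for each component $G$ of $Z$. So
\[
2\geq M\cdot P_L=M\cdot(K+E)+M\cdot(Q+L-N_L).
\]
The first summand equals both $\frac12(M^2+M\cdot E)$ and $2K_Y\cdot(K_Y+E_Y)-2$, so it is a non-negative even integer. The second is positive unless $M$ is numerically trivial, because the components of $Q+L$ span $\Pic X\otimes\Q$ and all of them occur with positive coefficients. It follows that $M\cdot P_L\geq0$ and $M\cdot E=0$. Hence $Z\cdot E_0\geq3$ by Lemma \ref{lem:double}.

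Let $G$ be a component of $Z$ meeting $E_0$. It is a smooth rational curve with $K_0\cdot G\geq-1$, and $G\cdot E_0=1$ by the construction of $\varphi$. Components of $Q_0$ have even intersection with $E_0$, so $G\not\subset D_0$. By \ref{lem:W}(iii), $G$ meets $Q_0$. Hence
\[
P_L\cdot\psi^*G=(K_0+E_0+L)\cdot G+(Q_0-\psi_*N_L)\cdot G\geq1-\iota.
\]
The coefficients of such components in $Z$ add up to at least $3$. Since $2L$ contributes $2(L\cdot D-2)$ to $P_L\cdot\psi^*Z$, the claim follows.
\end{proof}

By \eqref{eq:budget} and Claim \ref{cl:1} we have $2\omega-4>2(L\cdot D-2)$, whatever the value of $\sigma$. Hence $\omega=3$ and $L\cdot D=2$. By Proposition \ref{prop:omega} there is only one cusp, and $h\geq2$. The divisor $D'=D+L$ is snc, $(K+D')^2=2$, and $E$ is a twig of $D'$. For a chain $T\subset Q$ of $D'$ which is a twig or meets $U$, put
\[
w(T)=
\begin{cases}
\ind T&\text{if $T$ is a twig disjoint from $U$},\\
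\ind_UT+\ind T-1/\disc T&\text{if $T$ is a twig meeting $U$},\\
\ind_UT&\text{if $T$ is not a twig}.
\end{cases}
\]
Note that $w(T)\geq\ind_UT$ whenever $T$ meets $U$. Take any set of pairwise disjoint such chains, add $E$ to it, and apply Lemma \ref{lem:BMY} with $t=1$. We get
\begin{equation}\label{eq:w}
\sum w(T)\leq1-\frac1\gamma<1.
\end{equation}

Call the tips of $R_1,T_1,\dots,T_{h-1}$ the \emph{early tips}. They are disjoint from $E$ and from the curves of the last block. So an early tip $V$ with $V^2=-v$ has $W\cdot V=2K\cdot V=2(v-2)$. If $V$ is disjoint from $L$, then its coefficient in $N_L$ is at least $1/v$, and \ref{lem:W}(i) gives
\begin{equation}\label{eq:tip}
W\cdot N_L\geq2-\frac4v.
\end{equation}

\begin{claim}\label{cl:2}
$\sigma\geq1$, that is, $p_h\geq3$.
\end{claim}

\begin{proof}
Suppose $\sigma=0$. Then $T_h$ is a single $(-2)$-curve, which is contracted by $\psi$, and $w(T_h)=\frac12$. Claim \ref{cl:1} gives $\iota>0$. So $\iota=\ind T$ for a twig $T$ of $D'$ which starts at an early tip $V$. By \eqref{eq:w} we have $\iota<\frac12$, hence $v\geq3$. Now Claim \ref{cl:1} and \eqref{eq:tip} give $W\cdot P_L+W\cdot N_L>\frac32+\frac23>2$, contrary to \eqref{eq:budget}.
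\end{proof}

\begin{claim}\label{cl:3}
$L$ meets every early tip.
\end{claim}

\begin{proof}
Suppose $L$ is disjoint from an early tip $V$. By \eqref{eq:budget} and Claim \ref{cl:2} we have $W\cdot N_L\leq1$. So $v\leq4$ by \eqref{eq:tip}, and $w(V)\geq\frac14$.

Let $\tau$, $C$ and $\Lambda$ be as in (R4). The chain $\Lambda$ is disjoint from $L$. If $q_h=1$ then it is a twig and $w(\Lambda)=2-\frac3{p_h}\geq1$, contrary to \eqref{eq:w}. So $q_h>1$, and $C$ is a non-branching component of $D$ in the last block. Since $w(\Lambda)\geq1-\frac1\tau$, inequality \eqref{eq:w} for $\Lambda$ and $V$ gives $\tau\leq3$.

The curves $L$ and $\psi(C)$ are $(-1)$-curves on $X_0$, and $(2K_0+E_0)\cdot(L+\psi(C))=\tau-4<0$. Their sum is thus not nef, so they are disjoint. Hence $C$ is a chain of $D'$, and
\[
w(\Lambda)+w(C)+w(V)\geq1-\frac1\tau+\frac1{\tau+1}+\frac14>1,
\]
contrary to \eqref{eq:w}.
\end{proof}

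There are $h\geq2$ early tips and $L\cdot D=2$. So $h=2$, and $L$ meets $D$ exactly in the tips of $R_1$ and $T_1$. By (R3), $\pi(L)$ is a rational curve whose only singularity is a node. It is therefore a cubic, and B\'ezout's theorem gives $3d=p_2(p_1+q_1)$. On the other hand, by \eqref{eq:lin} and (R1),
\[
3d=p_2(p_1+q_1-1)+(p_2+q_2-1)+2-\gamma.
\]
Hence $\gamma=q_2+1<p_2q_2$. By (R2), $w(R_2)+w(T_2)\geq1-\frac1{p_2q_2}>1-\frac1\gamma$, where $w(R_2)=0$ if $R_2$ is empty. This contradicts \eqref{eq:w}.
\end{proof}

\section{The five remaining types}\label{sec:end}

\begin{lemma}\label{lem:zeta}
$\zeta\geq1$.
\end{lemma}

\begin{proof}
Let $\varphi\colon X_0\to Y$ be as in Lemma \ref{lem:model}. At each step the contracted curve meets the image of $E_0$, since the first one which did not would lift to a $(-1)$-curve on $X_0$ disjoint from $E_0$, contrary to Proposition \ref{prop:L}. So all centers of $X\to Y$ lie on proper transforms of $E_Y$, and $K+E$ is the pull-back of $K_Y+E_Y$. Thus $\zeta=K_Y\cdot(K_Y+E_Y)$ and
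\[
0\leq(2K_Y+E_Y)^2=4\zeta+E_Y^2\leq4\zeta-4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CN}]
We have $k\geq1$, $\zeta\geq1$ and $k+\zeta=\omega\leq3$. Recall that there are $k+c$ satellite centers. By (R1) and Proposition \ref{prop:omega}, exactly one cusp has multiplicity greater than $2$, and one of the following holds:
\begin{itemize}
\item $k=1$, this cusp has type $(3)$, $\omega=2$ and $\zeta=1$;
\item $k=1$, this cusp has type $(2,2)$ and $\zeta\in\{1,2\}$;
\item $k=2$, this cusp has type $(3,2)$, $(2,2,2)$ or $(2,3)$, $\omega=3$ and $\zeta=c=1$.
\end{itemize}
In the last case $g\leq2$ by \eqref{eq:main}. Let $a=\lfloor q_1/p_1\rfloor\geq1$ be the number of centers of multiplicity $m$. Throughout we use $6\leq d<3m$, and we read off the multiplicities from (R1).

\medskip
\emph{Type $(3)$.} Here $d\leq8$, and \eqref{eq:quad} reads $\binom{d-4}2=1+a$. So $(d,a)=(7,2)$ or $(8,5)$. In particular $q_1\geq7$, and this cusp has $g\geq2-\frac{13}{21}$ by \eqref{eq:onepair}. By the genus formula there are $9$ or $6$ centers of multiplicity $2$, and at least five of them lie over other cusps. If there is only one other cusp, then its pair is $(2,q)$ with $q\geq11$, so it has $g\geq2-\frac7{22}$. If there are more, they contribute at least $\frac74>2-\frac7{22}$. Thus $\sum g\geq4-\frac{13}{21}-\frac7{22}>3$, contrary to \eqref{eq:main}.

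\medskip
\emph{Type $(2,2)$.} Here $d\leq11$ and $\binom{d-4}2=\zeta+3a$, which forces $d=9$ and $a=3$. Blow up the three centers of multiplicity $4$. The tangent line at the cusp passes through the first two and, by B\'ezout's theorem, not through the third. Together with the second and the first exceptional curve it forms a linear chain with self-intersections $-1,-2,-2$. The proper transform of $\bar E$ has intersection numbers $1,0,0$ with these curves. Their contraction therefore maps it isomorphically onto a curve in $\PP^2$. This is a cuspidal counterexample with $m\leq2$, contrary to \ref{lem:W}(ii).

\medskip
\emph{Type $(3,2)$.} The multiplicities greater than $2$ are $(6)_a$, possibly followed by one $4$. So $\binom{d-4}2$ equals $10a+1$ or $10a+4$. As $d\leq17$, we get $d=11$ and $a=2$. Then the tangent line at the cusp has intersection at least $12$ with $\bar E$, which is impossible.

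\medskip
\emph{Type $(2,2,2)$.} From $2\geq g\geq1-\frac2{q_1}+\frac32$ we get $q_1=3$. So the multiplicities greater than $2$ are $8,(4)_b$ with $b\geq2$. By \eqref{eq:quad} and \eqref{eq:WE},
\[
\binom{d-4}2=22+3b,\qquad d(d-6)\geq48+8b.
\]
The equation gives $d\geq12$ and $d\neq13$. Eliminating $b$ gives $d^2-18d+48\leq0$, so $d\leq14$. Thus $d$ is even, contrary to Lemma \ref{lem:double}.

\medskip
\emph{Type $(2,3)$.} The multiplicities greater than $1$ are $(6)_a,(3)_b,(2)_s$, where $s\in\{0,1\}$ and $q_2=3(b-2)+1+s$. By \eqref{eq:lin} and \eqref{eq:quad},
\[
3d-8=5a+2b+s,\qquad \binom{d-4}2=1+10a+b.
\]
Hence $(d-6)^2=15a+10-s$. As $d\leq17$ and $a\geq1$, we get $s=0$ and $(d,a,b)=(11,1,10)$ or $(16,6,5)$. So $q_2=25$ or $10$, and $\ind T_2=\frac23$. Taking $t=1$ in the definition of $g$ we obtain
\[
g\geq\frac13+\frac12+\frac23+\Big(\frac23-\frac1{30}\Big)>2.
\]
This contradiction completes the proof.
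\end{proof}

\end{document}
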